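# Steiner forest in doubling metrics in deterministic O(N log N) time

Claude

*Autonomous unpublished manuscript*

## 1. Results

An instance of *Steiner forest* consists of an $N$-point metric $(X,d)$ and a set $P\subseteq X$ of $n$ terminals, partitioned into *groups*. A solution is a set of edges on $X$ in which each group lies in one component. We minimize the total length $w$. Demand pairs give groups by transitive closure. Let $k\ge1$ be a given integer bound on the doubling dimension, and let $0<\varepsilon\le1/2$.

**Previous work.** Chan, Hu and Jiang [CHJ] gave the first approximation scheme for doubling metrics. It is randomized and takes time
$$n^{2^{O(k)}}\cdot 2^{(k/\varepsilon)^{O(k)}\sqrt{\log n}}.$$
Bartal and Gottlieb [BG] gave a deterministic scheme with running time
$$N\cdot 2^{(1/\varepsilon)^{O(k^2)}(\log\log N)^2}.$$
This is the best explicit bound I know. Banerjee, Bartal, Gottlieb and Hovav [BBGH] report a further speed-up using probabilistic partitions. I could consult only their abstract, which states no bound, so I make no term-by-term comparison with that paper. By Theorem 3 below, no algorithm can have a better dependence on $N$ than Theorem 1.

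**Theorem 1.** If $X$ has doubling dimension at most $k$, a $(1+\varepsilon)$-approximate Steiner forest can be computed deterministically in time
$$2^{O(k)}N\log N+(k/\varepsilon)^{O(k)}\,n\log N+2^{(k/\varepsilon)^{O(k)}}\,n .$$

For fixed $k$ and $\varepsilon$ this is $O(N\log N)$. Compared with [BG], the factor $(\log\log N)^2$ disappears from the exponent, and $(1/\varepsilon)^{O(k^2)}$ improves to $(k/\varepsilon)^{O(k)}$. The exponential factor multiplies only the number of terminals.

We also remove the assumption, made in [CHJ] and [BG], that the Steiner points are low-dimensional.

**Theorem 2.** If $P$ has doubling dimension at most $k$ and $X$ is an arbitrary finite metric, a $(1+\varepsilon)$-approximation can be computed deterministically in time $f(k,\varepsilon)N^{O(1)}$, for a computable function $f$.

**Theorem 3.** A randomized algorithm that finds a constant-factor approximation with probability at least $1/2$ needs $\Omega(N\log N)$ distance queries, even for $k=2$.

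The model is a word RAM with a unit-cost distance oracle. In Theorem 1, real arithmetic is used only in an initial rounding step.

**Outline.** The proof of Theorem 1 has five steps.

1. Reduce to instances whose terminals can be spanned cheaply (§3).
2. Cut these deterministically into *thin* instances (§4).
3. Select a thin set of Steiner points (§5).
4. Build on it a spanner whose treewidth is independent of $N$ (§6).
5. Merge groups so that an exact dynamic program takes linear time (§7).

## 2. Preliminaries

We assume that $1/\varepsilon$ is a sufficiently large power of two, and prove the ratio $1+O(\varepsilon)$ with an absolute constant. **The symbol $\Lambda$ denotes a quantity bounded by $(k/\varepsilon)^{O(k)}$. Its value may change between occurrences.** Instances with $N\le\Lambda$ are solved by exhaustive search, so we assume $1/\varepsilon\le N$.

Balls $B(x,r)$ are closed. Let $\operatorname{st}(Y)$ be the minimum weight of a tree in $X$ containing $Y$. This function is monotone, and $\operatorname{MST}(Y)\le2\operatorname{st}(Y)$. Call $Y$ **$q$-thin** if $\operatorname{st}(Y\cap B(x,r))\le qr$ for all $x\in X$ and $r>0$. A $t$-spanner of $Y$ is a graph on $Y$ whose path distances are at most $t$ times the metric distances.

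We use the following published results.

* **(T1)** A metric of doubling dimension $O(k)$ has a $(1+\varepsilon)$-spanner of weight at most $\Lambda\cdot\operatorname{MST}$ [Go, BLW]. We need only existence.
* **(T2)** There is a deterministic structure for 2-approximate nearest neighbours with $2^{O(k)}\log N$ time per insertion, deletion and query [CG].
* **(T3)** In undirected graphs with positive integer weights, single-source shortest paths [Th] and minimum spanning forests [FW] take deterministic linear time on the word RAM.
* **(T4)** Suppose that for every vertex set $W$ of a graph, one can delete $s$ vertices so that each remaining component contains at most half of $W$. Then the treewidth is $O(s)$ [RS]. For an $m$-edge connected graph of treewidth $O(s)$, a branch decomposition of width $O(s)$ can be found in time $2^{O(s^3)}m$ [Bo, RS].

**Rounding.** Fix a member of each group. Let $R$ be the largest distance from a terminal to the fixed member of its group. We may assume $R>0$, and then $R\le\mathrm{OPT}\le NR$.

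Run a graph search on $X$ using (T2): delete points as they are discovered, and follow reported neighbours up to distance $2NR$. This splits $X$ into parts of diameter at most $2N^2R$, at mutual distances greater than $NR$. No optimal solution joins two parts, so we treat them separately.

Put $u=\varepsilon R/N$. Using (T2), greedily choose a $u$-separated subset that has a point within $2u$ of every point. Move all points to this subset, uniting groups that collide, and replace $d$ by the metric $\lceil d/u\rceil$. Forests have fewer than $N$ edges, so translating solutions in either direction costs $O(Nu)=O(\varepsilon)\mathrm{OPT}$ in the original units.

After $2^{O(k)}N\log N$ time, all distances are therefore integers of size $N^{O(1)}$, and the doubling dimension is $O(k)$. Fix $\kappa=O(k)$, $\kappa\ge1$, such that a $t$-separated subset of a ball of radius $r\ge t$ has at most $(2r/t)^\kappa$ points.

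**Nets.** For $Y\subseteq X$ take nested sets $Y=Y^{(0)}\supseteq\dots\supseteq Y^{(L)}$, where $2^L>\operatorname{diam}X$ and $L=O(\log N)$. The set $Y^{(i)}$ is $2^i$-separated and has a point within $2^i$ of each point of $Y$. Extend the sequence constantly in both directions.

Linking each net point to a nearby point of the next net gives a tree in which the level-$i$ ancestor of $p$ is within $2^{i+1}$ of $p$. For $C\ge2$, a *$C$-triple* is $(i,y,y')$ with $i\ge0$, distinct $y,y'\in Y^{(i)}$, and $d(y,y')\le C2^i$. The standard top-down construction finds the nets, all ancestors and all $C$-triples in time $C^{O(k)}|Y|\log N$. The next lemma is also standard (cf. [HM]).

**Lemma 4.**

(a) There are $C^{O(k)}|Y|$ $C$-triples.

(b) For $0<\xi\le1$, the graph $\Gamma_\xi(Y)$ with an edge $yy'$ for each $(96/\xi)$-triple is a $(1+\xi)$-spanner. The endpoints of its edges of length at least $t$ form a $(\xi t/96)$-separated set.

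(c) Given $x\in Y$, $r\ge1$ and $A\subseteq Y\cap B(x,r)$, a tree on $A$ of weight at most $4\operatorname{st}(A)$ can be found in time $2^{O(k)}|Y\cap B(x,O(r))|$.

*Proof.* (a) One of $y,y'$ leaves the nets within $1+\log C$ further levels. Charge the triple to that point. By packing, each point is charged $C^{O(k)}$ times.

(b) Let $C=96/\xi$, and induct on $D=d(p,p')$. If $D\le C$, then $pp'$ is an edge. Otherwise choose $i$ with $2D/C\le2^i<4D/C$. The level-$i$ ancestors of $p,p'$ form a $C$-triple, and are within $16D/C$ of $p,p'$ respectively. This gives a path of length at most
$$(1+32/C)D+(1+\xi)32D/C\le(1+\xi)D.$$
The separation claim holds because the nets are nested.

(c) Take $\xi=1$. Replace each triple by an edge between arbitrary descendants in $A$ of its two nodes, if both exist. In the argument above, these descendants are still within $16D/C$ of $p,p'$, so we obtain a 2-spanner of $A$.

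Only nodes in $B(x,3r)$ with $2^i\le r$ matter. Store the tree compressed to its leaves, branching nodes and nodes of triples. By the charging in (a), the relevant subtrees and their triples can be traversed in the stated time. Finish with (T3). ∎

## 3. Making the terminals cheap to span

This step is the prize-collecting clustering of [BHM, EKM], based on moat growing [AKR, GW]. We run it in doubling phases to obtain the time bound.

**Proposition 5.** In time $2^{O(k)}n\log N$, the groups can be partitioned into instances $I_j$ with terminal sets $P_j$ such that
$$\sum_j\mathrm{OPT}(I_j)\le(1+4\varepsilon)\mathrm{OPT},\qquad \sum_j\operatorname{st}(P_j)=O(\mathrm{OPT}/\varepsilon).$$

*Proof.* We first describe a procedure on a connected graph with positive integer lengths. It maintains a partition of the nodes into *moats*, initially singletons. A rule declares some moats *needy*. Both rules used below have two properties:

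* a needy moat contains a needy moat of every earlier time;
* neediness does not change during $[0,1/2)$.

Thus the number $\nu(t)$ of needy moats is nonincreasing.

The phases are $[0,1],[1,2],[2,4],\dots$. At the start of a phase, needy moats become *active*. The others become inactive and are recorded as *dead*. We stop if none is active.

Each active moat $S$ increases a variable $y_S$ at unit rate. When an edge $e$ between two moats satisfies $\sum_{S:\,e\text{ leaves }S}y_S=w(e)$, we add it to a forest and merge the two moats into an active moat. Needy moats are always active. At the end, keep only the forest edges lying on a path between two nodes that no dead moat separates.

*Cost.* The first phase increases $\sum y_S$ by at most $\nu(0)=2\int_0^{1/2}\nu$. The phase starting at $2^i$ increases it by at most $2^i\nu(2^i)\le2\int_{2^{i-1}}^{2^i}\nu$. Hence $\sum y_S\le2\int\nu$.

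Each kept path crosses the boundary of a dead moat an even number of times. So no dead moat is left by exactly one kept edge. At any time, the kept edges between the current moats therefore form a forest with no inactive leaf, and the active moats have average degree at most two in it. It follows that the kept edges weigh at most $2\sum y_S\le4\int\nu$.

*Time.* At the start of a phase, contract the moats. Compute each moat's distance $D(S)$ from the active moats, using residual edge lengths. Its nodes start growing $D(S)$ time units into the phase. An edge $SS'$ of residual length $c$ becomes tight at the first $t$ with
$$(t-D(S))_++(t-D(S'))_+=c,$$
unless its ends have merged earlier. The merges of the phase form a minimum spanning forest for these half-integer keys, among the edges whose key is at most the phase length. Residual lengths at phase ends remain integers.

By (T3), a phase takes linear time, apart from sorting its merges. All sorting, and the final pruning using lowest common ancestors, take $O(n\log n)$ time. Below we have $\int\nu\le N^{O(1)}$, so there are $O(\log N)$ phases.

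*Two runs.* Use the 2-spanner $\Gamma_1(P)$. For each component $K$ of a fixed optimal solution, it contains a connected subgraph of weight at most $4w(K)$ spanning the terminals of $K$. No edge is loaded beyond its length, so in either run
$$\sum\{y_S: S\text{ splits the terminals of some }K\}\le4\,\mathrm{OPT}.\tag{1}$$

In the first run, a moat is needy if it splits a group. The result $A$ is a feasible solution, and $w(A)\le16\,\mathrm{OPT}$ by (1).

For the second run, contract each component $A_v$ of $A$ to a node $v$ with an account of $w(A_v)/\varepsilon$. A moat is needy while some member has a positive account, and it then spends from its members' accounts at unit rate. Now $\int\nu=w(A)/\varepsilon$, so the result $A'$ weighs $O(\mathrm{OPT}/\varepsilon)$. Let the $P_j$ be the components of $A\cup A'$. This proves the second bound.

Call $v$ *exceptional* if some $K$ has a terminal in $A_v$, and some dead moat containing $v$ omits a terminal of $K$. The account of such a $v$ was spent entirely by moats that split $K$. By (1), the exceptional trees $A_v$ weigh at most $4\varepsilon\,\mathrm{OPT}$ in total. Use these trees to serve their own groups.

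The nonexceptional nodes met by one $K$ are separated by no dead moat, so they lie in a single $P_j$. Give $K$ to that instance. All groups are now served, and each $K$ is used at most once. ∎

## 4. Deterministic decomposition into thin instances

Cutting out dense balls is the strategy of [BGK, CHJ], where the radius is random. Here the algorithm buys a tree on a ring of terminals. The cutting radius inside that ring is chosen only in the analysis. Put $\delta=\varepsilon^2$ and $\sigma=\delta/k$.

**Proposition 6.** Given an instance $I$ with terminal set $P$, in time $\Lambda|P|\log N$ one can compute an edge set $Z$ and instances $I_j$ with $\Lambda$-thin terminal sets $P_j$ such that:

(a) $Z$ together with any solutions of the $I_j$ solves $I$;

(b) $\sum|P_j|\le2|P|$ and $\sum\operatorname{st}(P_j)=O(\operatorname{st}(P))$;

(c) $w(Z)+\sum\mathrm{OPT}(I_j)\le\mathrm{OPT}(I)+O(\delta)\operatorname{st}(P)$.

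Write $\operatorname{opt}^*$ and $\operatorname{st}^*$ for optima restricted to the edges of $\Gamma=\Gamma_\delta(X)$. They exceed the unrestricted optima by a factor of at most $1+\delta$. The algorithm never builds $\Gamma$.

Fix $x\in X$. For $F\subseteq\Gamma$, let $F_\rho$ consist of the edges of $F$ with both ends in $B(x,\rho)$. Let $W_\rho$ consist of $x$ and the inner ends of the edges of $F$ leaving that ball.

**Lemma 7.** There is $M\le\Lambda$ such that, for every $F\subseteq\Gamma$ and $r>0$, every interval $[a,a+\sigma r]\subseteq[0,2r]$ contains a $\rho$ with
$$\operatorname{st}^*(W_\rho)\le\delta\,w(F_\rho)+Mr.$$

*Proof.* Let $t_j=2^{-j/\kappa}\sigma r/(4\kappa)$, $\rho_0=a$ and $\rho_{j+1}=\rho_j+2t_j$. Since $\sum_{j\ge0}2^{-j/\kappa}\le2\kappa$, all $\rho_j$ lie in the interval. Put $\phi_j=w(F_{\rho_j})$.

Choose $\rho$ uniformly in $[\rho_j,\rho_j+t_j]$. An edge $e\in F$ of length at most $t_j$ leaves $B(x,\rho)$ with probability at most $w(e)/t_j$, and can do so only if $e\in F_{\rho_{j+1}}$. So for some $\rho$, at most $\phi_{j+1}/t_j$ such edges leave the ball.

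Join their inner ends to a $(\delta t_j/8)$-net of $B(x,2r)$. Join the net points, and the inner ends of longer leaving edges, directly to $x$. By Lemma 4(b), there are at most $2(384r/(\delta t_j))^\kappa$ direct edges, each of length at most $2r$. Routing in $\Gamma$ at most doubles the cost. With $M=16(1536\kappa/(\delta\sigma))^\kappa$, this gives
$$\operatorname{st}^*(W_\rho)\le\delta\phi_{j+1}/4+2^{j-1}Mr.$$

If the lemma fails, then $\psi_j=\delta\phi_j+Mr$ satisfies $\psi_j<\psi_{j+1}/4+2^{j-1}Mr$ for every $j$. By induction $\psi_j\ge2^jMr$ for every $j$, contradicting $\phi_j\le w(F)$. ∎

**Splitting.** For $x\in P$ and an interval $[a,a+\sigma r]\subseteq[0,2r]$, define
$$P^{\rm in}=P\cap B(x,a),\qquad P^{\rm out}=P\setminus B(x,a+\sigma r).$$
The *ring* consists of $x$ and the terminals in neither set. Let $z$ be its $\operatorname{st}^*$ value.

Form $I^{\rm in}$ by replacing every terminal outside $P^{\rm in}$ by $x$, uniting groups that now intersect. Form $I^{\rm out}$ in the same way from $P^{\rm out}$. Solutions of these two instances, together with a tree on the ring, solve $I$.

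**Lemma 8.** $\operatorname{opt}^*(I^{\rm in})+\operatorname{opt}^*(I^{\rm out})\le\operatorname{opt}^*(I)+2\delta\operatorname{st}^*(P^{\rm in})+2(Mr+z)$.

*Proof.* Apply Lemma 7 to an optimal $F\subseteq\Gamma$. Let $T$ be the union of optimal trees in $\Gamma$ for $W_\rho$ and for the ring. Both trees contain $x$.

Consider an $F$-path from $p\in P^{\rm in}$ to a member of its group. If it stays in $F_\rho$, it ends in $P^{\rm in}$ or in the ring. Otherwise each of its ends that lies in $P^{\rm in}$ reaches $W_\rho$ within $F_\rho$. Hence $F_\rho\cup T$ solves $I^{\rm in}$.

Similarly, a path from $P^{\rm out}$ that avoids $F_\rho$ ends in $P^{\rm out}$, the ring or $W_\rho$. A path that uses $F_\rho$ reaches $W_\rho$ first. Hence $(F\setminus F_\rho)\cup T$ solves $I^{\rm out}$. With $\phi=w(F_\rho)$, we get
$$\operatorname{opt}^*(I^{\rm in})\le(1+\delta)\phi+Mr+z,$$
$$\operatorname{opt}^*(I^{\rm out})\le\operatorname{opt}^*(I)-(1-\delta)\phi+Mr+z.$$
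Multiply the first inequality by $1-2\delta$, add the second, and use $\operatorname{opt}^*(I^{\rm in})\le\operatorname{st}^*(P^{\rm in})$. ∎

**Lemma 9.** Let $a_j=r+j\sigma r$ and $s_j=\operatorname{st}^*(P\cap B(x,a_j))$. Suppose $s_0\ge Mr/\delta$ and $s_{1/\sigma}\le2^{O(k)}s_0$. Then for some $0<j<1/\sigma$, the split at $a=a_j$ has $z=O(\delta)s_j$.

*Proof.* The $k/(2\delta)$ ratios $s_{j+1}/s_{j-1}$ with $j$ odd have product at most $2^{O(k)}$. So one of them is $1+O(\delta)$.

For this $j$, apply Lemma 7 on $[a_{j-1},a_j]$ to a tree $F$ attaining $s_{j+1}$. We obtain a tree $T$ for $W_\rho$ of weight $O(\delta)s_j$. The graph $F_\rho\cup T$ connects $P\cap B(x,a_{j-1})$, and $(F\setminus F_\rho)\cup T$ connects the ring. Therefore $s_{j-1}+z\le s_{j+1}+2w(T)$. ∎

*Proof of Proposition 6.* Let $q=24M/\delta$, and let $Q\subseteq P$ be the current terminal set. For $i=0,\dots,L$ and each $y\in P^{(i)}$, apply Lemma 4(c) to $Q\cap B(y,3\cdot2^i)$. If the resulting tree weighs more than $q2^i$, do the following.

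1. Choose $x$ in this set and put $r=6\cdot2^i$.
2. For each $a_j$ with $0<j<1/\sigma$, apply Lemma 4(c) to the ring and to the inner set. Choose the smallest ratio of ring weight to inner weight.
3. Add the ring tree to $Z$, output $I^{\rm in}$, and continue with $I^{\rm out}$.

Finally, output the remaining instance. Property (a) holds by construction.

The set $Q$ only shrinks, and a split leaves only $x$ in the tested ball. Any ball of radius $2^i$ that meets $P$ is contained in a tested ball. Thus, after level $i$, every ball $B$ of radius $2^i$ satisfies $\operatorname{st}(Q\cap B)\le q2^i$. This also holds trivially for $i<0$.

During level $i$, covering by smaller balls and joining their trees gives $\operatorname{st}(Q\cap B)\le2^{O(k)}qt$ for every ball $B$ of radius $t\le12\cdot2^i$. Hence all output sets are $2^{O(k)}q$-thin.

At a split we have $s_0\ge q2^i/4=Mr/\delta$, and the preceding bound gives $s_{1/\sigma}\le2^{O(k)}s_0$. By Lemma 9, the purchased tree weighs $O(\delta)\operatorname{st}^*(P^{\rm in})$. Lemma 8 now gives, for the current instance $I'$,
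$$\operatorname{opt}^*(I^{\rm in})+\operatorname{opt}^*(I^{\rm out})\le\operatorname{opt}^*(I')+O(\delta)\operatorname{st}^*(P^{\rm in}).\tag{2}$$

The splits do not depend on the groups, so (2) also holds when all terminals form one group. Summing that version gives $\sum\operatorname{st}^*(P_j)\le2\operatorname{st}^*(P)$. Summing (2) for the actual groups then gives (c). A split removes at least $|P^{\rm in}|-1\ge|P^{\rm in}|/2$ terminals, which completes (b).

By packing, each level takes time $\Lambda|P|$. Groups are maintained by union–find with member counts, in $O(\log N)$ time per removed terminal. ∎

## 5. A thin set of Steiner points

Bartal and Gottlieb [BG] also place Steiner points where terminals are far from collinear, and use a potential based on diameters. We need a local weight bound, and a collinearity test whose precision is only polynomial in $\varepsilon$.

**Proposition 10.** Let $P$ be $\Lambda$-thin. Given the nets of $X$, in time $\Lambda|P|\log N$ one can find a $\Lambda$-thin set $V\supseteq P$ with $|V|\le\Lambda|P|$ and $\operatorname{st}(V)\le\Lambda\operatorname{st}(P)$. Every $Q\subseteq P$ can be connected using only points of $V$ at cost at most $(1+15\varepsilon)\operatorname{st}(Q)$.

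Choose an integer $J=O(\log(1/\varepsilon))$ with $(3/4)^J\le\varepsilon/(2J)$. Let $\xi=2^{-c}$ be the largest power of two that is at most $\varepsilon/(40J4^J)$. Then $1/\xi=\varepsilon^{-O(1)}$.

Call a set $A$ **$\eta$-flat** if some $f:A\to\mathbb R$ satisfies
$$\big|\,d(p,p')-|f(p)-f(p')|\,\big|\le\eta\qquad\text{for all }p,p'\in A.$$

For $i\ge0$, $r=2^i$ and $x\in P^{(i)}$, let $A=P^{(i-c)}\cap B(x,3r)$. Call $(x,i)$ **bent** if none of the functions $d(a,\cdot)$, $a\in A$, witnesses that $A$ is $3\xi r$-flat. This test has two consequences.

* If $(x,i)$ is not bent, then $P\cap B(x,2r)$ is $5\xi r$-flat, because each of its points is within $\xi r$ of $A$.
* If $(x,i)$ is bent, then $P\cap B(x,3r)$ is not $\xi r$-flat. Otherwise a point $a\in A$ minimizing the witness $f$ would pass the test.

Define
$$V=P\cup\bigcup_{(x,i)\text{ bent}}\big(X^{(i-c)}\cap B(x,3\cdot2^i)\big).$$

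A bent pair has $|A|\ge2$, so $\xi2^i\le\operatorname{diam}P$. Lemma 4(a) bounds the number of bent pairs with $i\ge c$ by $\Lambda|P|$, and there are at most $c|P|$ others. Each test, and each listing of new points, takes time $\Lambda$. This proves the size and time bounds.

The next lemma is in the spirit of Jones's traveling salesman theorem [Jo].

**Lemma 11.** For $y\in X$ and $R>0$, the sum of $2^i$ over the bent pairs $(x,i)$ with $2^i\le R$ and $x\in B(y,4R)$ is at most $\Lambda R$.

*Proof.* By (T1) and thinness, $Y=P\cap B(y,7R)$ has a 2-spanner $G$ of weight at most $\Lambda R$. Embed $Y$ isometrically in $\ell_\infty^{|Y|}$, and draw the edges of $G$ as segments.

Let $\Phi(t)$ be the infimum of $\sum\operatorname{diam}U$ over finite covers of this drawing by closed sets $U$ of diameter at most $t$. Then $\Phi$ is nonincreasing and $0\le\Phi\le w(G)$.

Fix one of the bent pairs, and put $r=2^i$ and $\gamma=\xi r/16$. Let $\Omega_x$ be the union of shortest $G$-paths from $x$ to the points of $P\cap B(x,3r)$. It is compact, connected, and within distance $6r$ of $x$. Let $D$ be its diameter.

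*Claim.* Every finite cover of $\Omega_x$ by closed sets of diameter at most $\gamma$ has total diameter at least $D+3\gamma$.

Suppose not. By connectivity, a chain of distinct sets of the cover, with consecutive sets intersecting, joins two points at distance $D$. Choosing points in consecutive intersections gives a polygonal path $z_0,\dots,z_m$ between these two points, of length less than $D+3\gamma$. Distances along this path therefore exceed the true distances by at most $3\gamma$.

The chain has total diameter at least $D$, so the other sets have total diameter less than $3\gamma$. By connectivity again, every point of $\Omega_x$ is within $4\gamma$ of some $z_j$. Map the point to the position of $z_j$ along the path. This shows that $\Omega_x$ is $11\gamma$-flat, which contradicts bentness and proves the claim.

Suppose level $i$ has $m_i$ of the bent pairs. Choose $2^{-O(k)}m_i$ of them with centres more than $13r$ apart. In a cover of the drawing by sets of diameter at most $\gamma$, no set meets two of the corresponding sets $\Omega_x$.

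For each chosen $x$, replace the sets meeting $\Omega_x$ by their union. Its diameter is at most $D+2\gamma\le16r$. By the claim, this saves at least $\gamma$. Hence
$$\Phi(2^{i-c-4})-\Phi(2^{i+4})\ge2^{-O(k)}\,\xi\,m_i2^i.$$
The sum of the left side over $i$ is at most $(c+8)w(G)$. ∎

Now consider $V\cap B(y,R)$. The points contributed by levels with $2^i>R$ are $\xi R$-separated, so there are at most $\Lambda$ of them. Join them to $y$. Join every other added point to the centre of its bent pair; by Lemma 11 this costs $\Lambda R$. Finally, add a tree for $\{y\}\cup(P\cap B(y,4R))$. This shows that $V$ is $\Lambda$-thin. Since $\operatorname{diam}V=O(\operatorname{diam}P/\xi)$, it also gives $\operatorname{st}(V)\le\Lambda\operatorname{st}(P)$.

*Proof of the approximation guarantee.* Represent an optimal Steiner tree for $Q$ as a rooted tree $F$, with nodes located at points of $X$, such that:

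* each node has zero or two children;
* the set of locations of the leaves is $Q$;
* every node of depth less than $J$ is located at a terminal.

This is achieved by shortcutting and by adding copies of points joined by zero-length edges. Let $p(v)$ be a point of $P$ nearest to $v$, and put $h(v)=d(v,P)$.

From each internal node, go left once and then right until a leaf is reached. As in [BD], these paths are edge-disjoint and end at distinct leaves. Hence $\sum_vh(v)\le w(F)$.

For a node $u$, let $T_u$ be its subtree truncated $2J$ generations below $u$. Let $g_j$ be the sum of $h$ over generation $j$ of $T_u$, and put
$$D_u=w(T_u)+\sum_{j=0}^{2J}g_j.$$
Each edge lies in at most $2J$ of these trees and each node in at most $2J+1$. So $\sum_uD_u\le5Jw(F)$. We will show that
$$\sum_{v\text{ in generation }J\text{ of }T_u}d(v,V)\le\frac{\varepsilon}{J}D_u.\tag{3}$$
Summing (3) over $u$ gives $\sum_vd(v,V)\le5\varepsilon w(F)$. All degrees are at most three, so moving every node to its nearest point of $V$ then proves the guarantee.

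To prove (3), assume $D_u>0$. Choose $r=2^i$ with $D_u\le r<2D_u$, and $x\in P^{(i)}$ within $r$ of $p(u)$. All nodes $v$ of $T_u$, and all their points $p(v)$, lie in $B(x,2r)$. If $(x,i)$ is bent, the left side of (3) is at most $2^J\xi r$, which suffices.

Otherwise $P\cap B(x,2r)$ is $\eta$-flat for $\eta=10\xi D_u$, with some witness $f$. Fix $0\le a<b\le2J$ and an internal node $v$ of generation $a$. Let $T'$ be the subtree of $v$ truncated at generation $b$ of $T_u$, with an extra zero-length leaf attached to $v$. Let $\partial$ be its set of leaves. Any tree connecting $\partial$ can replace $T'$ in $F$, so $w(T')\le\operatorname{st}(\partial)$.

Join each $z\in\partial$ to $p(z)$, and connect the points $p(z)$ by a path in order of $f$. If $z',z''$ are the first and last leaves in this order, we get
$$w(T')\le d(z',z'')+2\sum_{z\in\partial}h(z)+|\partial|\eta.$$

On the other hand, the internal nodes of $T'$ have edge-disjoint paths to distinct leaves that avoid the edges of the $z'$–$z''$ path. A node on that path takes its third edge and then always goes right. In the subtrees hanging from the path, use the left-then-right rule. Since $h$ is 1-Lipschitz,
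$$w(T')\ge d(z',z'')+\sum_{v'\text{ internal}}h(v')-\sum_{z\in\partial}h(z).$$

Combine the two bounds and sum over $v$. Leaves of $F$ have $h=0$, so
$$\sum_{a\le j<b}g_j\le3g_a+3g_b+\zeta,\qquad\text{where }\zeta=2\cdot4^J\eta\le\frac{\varepsilon D_u}{2J}.$$

Let $S_l=\sum_{|j-J|\le l}g_j$. For $0\le l<J$, taking $a=J-l-1$ and $b=J+l+1$ gives $S_l\le3(S_{l+1}-S_l)+\zeta$. Equivalently, $S_l-\zeta\le\frac34(S_{l+1}-\zeta)$. Therefore
$$g_J=S_0\le(3/4)^JD_u+\zeta\le\varepsilon D_u/J.$$
Since $d(v,V)\le h(v)$, this proves (3) and Proposition 10. ∎

## 6. A spanner of bounded treewidth

**Proposition 12.** If $V$ is $\Lambda$-thin, then in time $\Lambda|V|\log N$ one can build a $(1+\varepsilon)^2$-spanner $H$ of $V$ with at most $\Lambda|V|$ edges, weight at most $\Lambda\operatorname{st}(V)$, and treewidth at most $\Lambda$.

*Proof.* We use a batched version of the greedy spanner. In round $i=0,1,\dots$, consider the edges $uv$ of $\Gamma_\varepsilon(V)$ with length in $[2^i,2^{i+1})$. Add all those whose ends are at distance greater than $(1+\varepsilon)d(u,v)$ in the graph built in earlier rounds. The stretch and the edge count follow from Lemma 4.

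To implement a round, run (T3) from each endpoint $u$ inside $B(u,2^{i+2})$. By Lemma 4(b), each vertex lies in at most $\Lambda$ of these balls. So a round takes time $\Lambda|V|$.

*Weight.* We show that $w(H[A])\le\Lambda\operatorname{st}(A)$ for every $A\subseteq V$. The metric $d_H$ is within a factor two of $d$, so it has doubling dimension $O(k)$. Apply (T1) to $(A,d_H)$, and expand the resulting edges into paths of $H$. This gives $H'\subseteq H$ of weight at most $\Lambda\operatorname{st}(A)$.

If $e=uv\in H[A]$ was added in round $i$, then $H'$ has a $u$–$v$ path of length at most $(1+\varepsilon)w(e)$. This path cannot consist only of edges from earlier rounds. So it contains an edge $e'$ with length in $[2^i,2^{i+2})$. Charge $e$ to $e'$. By Lemma 4(b) and packing, each $e'$ is charged by at most $\Lambda$ edges, each of length at most $2w(e')$. The bound follows.

*Treewidth.* For $x\in V$ and $r>0$, thinness now gives $w(H[V\cap B(x,3r)])\le\Lambda r$. By averaging, for some $\rho\in[r,2r]$, at most $\Lambda$ edges of length at most $r$ leave $B(x,\rho)$. The longer leaving edges have at most $\Lambda$ inner ends, by Lemma 4(b). Deleting all inner ends separates the ball from its complement.

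Let $\lambda=2^{O(k)}$ be such that every ball of $V$ is covered by $\lambda$ balls of a quarter of its radius. Given $W\subseteq V$, delete $W$ itself if $|W|\le2\lambda$. Otherwise take a smallest ball $B(x,r)$, $x\in V$, containing at least $|W|/(2\lambda)$ points of $W$. Then $r>0$, and $B(x,2r)$ contains less than half of $W$.

The separator above leaves at most $(1-1/(2\lambda))|W|$ points of $W$ in each component. Repeat this $O(\lambda)$ times, each time on the points of $W$ in the heaviest component. Every component then contains at most half of the original $W$, and (T4) applies. ∎

## 7. A dynamic program of linear total size

Steiner forest is NP-hard even at treewidth three [BHM]. As in [BHM, EKM, FL], we simplify it by joining nearby components. We do so by merging groups in advance, so that a cluster of size $s$ is crossed by only $\Lambda\cdot O(\log\log s)$ groups.

**Proposition 13.** Let $H$ be a 2-spanner of $V\supseteq P$ with $m\ge1$ edges and treewidth at most $\Lambda$, and let $1/\Lambda\le\theta\le1$. In time $2^\Lambda m+\Lambda m\log N$, one can find a solution of weight at most
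$$(1+17\varepsilon)\mathrm{OPT}_H+O(\theta)w(H),$$
where $\mathrm{OPT}_H$ is the optimum within $H$.

*Proof.* For $C\subseteq E(H)$, let $V(C)$ be its set of endpoints, and put $\partial C=V(C)\cap V(E(H)\setminus C)$.

**Clusters.** By (T4), compute a branch decomposition. This is a tree of maximum degree three with $O(m)$ nodes, whose leaves are the edges of $H$. The edge set on either side of any tree edge has a boundary of size at most $\Lambda$.

Split this tree recursively into connected pieces, down to single nodes:

* If at most three tree edges leave a piece, cut an edge with at most $3/4$ of the piece's nodes on each side.
* If four tree edges leave it, cut an edge with two of them on each side.

Each piece defines a *cluster* $C$, the possibly empty set of $H$-edges in it. Let $s(C)$ be the number of nodes of the piece. All clusters satisfy $|\partial C|\le b$ for some $b\le\Lambda$.

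Sizes shrink by a factor $3/4$ every two steps. So along any chain of nested pieces, both $\sum(1+\log s)^{-2}$ and $\sum s^{-1/2}$ are $O(1)$. It follows that
$$\sum_C\frac{w(C)}{(1+\log s(C))^2}=O(w(H)),\qquad \sum_C\sqrt{s(C)}=O(m).\tag{4}$$
Also $\sum_Cs(C)=O(m\log N)$.

**Merging groups.** Let $\ell(a)$ be the diameter of the original group of a terminal $a$. Call $a\in V(C)$ *active for $C$* if that group is not contained in $V(C)$. A shortest $H$-path from $a$ to a group member outside $V(C)$ reaches $\partial C$ using only edges of $C$. Hence
$$t(a):=d(a,\partial C)\le\min\{2\ell(a),w(C)\}.$$

Put $\beta_C=\theta w(C)/\big(b(1+\log s(C))^2\big)$. Label the active terminals of $C$ as follows.

1. If $t(a)\le\beta_C$, the label is a nearest vertex of $\partial C$.
2. Otherwise let $2^i\le t(a)<2^{i+1}$. The label is $i$ together with the ancestor of $a$ in $V^{(i+\log\varepsilon)}$.

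At most $2+\log(b/\theta)+2\log(1+\log s(C))$ values of $i$ occur. By packing, each gives at most $b\,\varepsilon^{-O(k)}$ labels. So the number of labels is at most
$$g(C)=\Lambda\big(1+\log(1+\log s(C))\big).$$
Whenever two terminals have the same label in some cluster, unite their groups. Activity always refers to the original groups.

**Merging is cheap.** Among solutions in $H$ of the original instance, choose $F$ minimizing
$$w(F)+17\varepsilon\sum_K\max_{a\in K\cap P}\ell(a),$$
where $K$ ranges over the components containing terminals. Each maximum is at most $w(K)$, so $w(F)\le(1+17\varepsilon)\mathrm{OPT}_H$.

Terminals $a,a'$ with the same label of type 2 satisfy
$$d_H(a,a')\le8\varepsilon2^i\le16\varepsilon\min\{\ell(a),\ell(a')\}.$$
They are connected in $F$, since otherwise adding a shortest path between them would decrease the objective.

Every component of $F$ containing an active terminal of $C$ meets $\partial C$, so there are at most $b$ such components. Hence at most $b$ paths, each of length at most $4\beta_C$, satisfy all type 1 requirements of $C$. By (4), these paths cost $O(\theta)w(H)$ over all clusters. It therefore suffices to solve the merged instance exactly.

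**Few groups cross a cluster.** A merged group *crosses* $C$ if it meets $V(C)$ but is not contained in $V(C)\setminus\partial C$. We claim that it then contains a vertex of $\partial C$ or a terminal active for $C$.

Suppose not. Then each of its original groups lies in $V(C)\setminus\partial C$ or avoids $V(C)$, and both kinds occur. So a merge at some cluster $C'$ joined a terminal $a\in V(C)\setminus\partial C$ to a terminal $a'\notin V(C)$. All edges at $a$ lie in $C$, so $C'$ meets $C$. Since $a'\in V(C')$ and the clusters are laminar, $C'\supseteq C$. But $a$ is active for $C'$, and hence for $C$, a contradiction.

Thus the set $\mathcal G_C$ of crossing groups has size at most $b+g(C)$. Boundaries, labels and the sets $\mathcal G_C$ are computed with counters in time $\Lambda s(C)$ per cluster.

**The exact program.** From now on, groups are the merged groups. For $F\subseteq C$, call a component of $(V(C),F)$ *closed* if it contains every group it meets. Call $F$ *valid* if all components disjoint from $\partial C$ are closed. At the root, validity is the same as feasibility. A valid set restricts to valid sets in the child clusters.

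Let $F^+$ be $(V(C),F)$ with one extra node for each group meeting $V(C)$, adjacent to that group's members in $V(C)$. The *state* of $F$ consists of:

* the partition of $\partial C$ by the components of $F$;
* the partition of $\partial C\cup\mathcal G_C$ by the components of $F^+$.

For each state we store the minimum weight of a valid set, with back-pointers. Leaf clusters have at most one edge and are handled directly.

Let $C$ have children $C_1,C_2$ with valid sets $F_1,F_2$. Put $F=F_1\cup F_2$ and $U=\partial C_1\cup\partial C_2$. The graphs $F_1^+$ and $F_2^+$ share only nodes recorded in both states. Moreover, $\partial C\subseteq U$ and $\mathcal G_C\subseteq\mathcal G_{C_1}\cup\mathcal G_{C_2}$. So joining the children's partitions determines the state of $F$.

The joined partitions also determine validity. Components avoiding $U$ are already closed. A component $K$ meeting $U$ but not $\partial C$ is closed exactly when its component in $F^+$ contains no node of $\mathcal G_C\cup(U\setminus K)$.

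Necessity of this condition is immediate. For sufficiency, any other $F$-component in the same $F^+$-component would be non-closed, and so would meet $U$. Hence there is none. Each group meeting $K$ is noncrossing, so it lies in $V(C)$, and therefore in $K$.

Trying all pairs of child states is thus an exact recurrence. Since $(1+\log(1+x))^2=O(1+\sqrt x)$, its cost at $C$ is at most
$$2^{O((b+g(C))^2)}\le2^{\Lambda(1+\sqrt{\log s(C)})}\le2^{O(\Lambda^2)}\sqrt{s(C)}.$$
By (4), the total is $2^\Lambda m$. ∎

## 8. Proofs of the theorems

### Theorem 1

Round the instance and build the nets of $X$. Apply Proposition 5, and then apply Proposition 6 to each resulting instance.

For a thin instance $I'$ with terminal set $P'$, $|P'|\ge2$, Propositions 10 and 12 give a graph $H$ with at most $\Lambda|P'|$ edges and treewidth at most $\Lambda$, such that
$$\mathrm{OPT}_H\le(1+O(\varepsilon))\mathrm{OPT}(I'),\qquad w(H)\le\Lambda_0\operatorname{st}(P')$$
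for a fixed $\Lambda_0=(k/\varepsilon)^{O(k)}$. Apply Proposition 13 with $\theta=\varepsilon^2/\Lambda_0$. Return all these solutions together with all the sets $Z$.

By Proposition 6 the result is feasible. In terms of the instances $I_j$ of Proposition 5, its weight is at most
$$(1+O(\varepsilon))\sum_j\mathrm{OPT}(I_j)+O(\varepsilon^2)\sum_j\operatorname{st}(P_j)\le(1+O(\varepsilon))\mathrm{OPT}.$$
The thin instances have at most $2n$ terminals in total, so the running times sum to the stated bound. ∎

### Theorem 2

We reduce to Theorem 1. Put $t=2^{1/\varepsilon}$ and $\eta=\varepsilon/t$. By Borchers and Du [BD], every terminal set $Q$ in any metric has subsets $Q_j$ of size at most $t$ that form a connected hypergraph on $Q$ and satisfy $\sum\operatorname{st}(Q_j)\le(1+\varepsilon)\operatorname{st}(Q)$.

Consider each power of two $r$ such that some distance between terminals lies in $(r/2,r]$. There are at most $n^2$ such scales. Take an $\eta r$-net of $P$. For every subset $U$ of this net with $|U|\le t$ and diameter at most $2r$, compute an optimal Steiner tree with at most $t$ Steiner points, in time $3^tN^{O(1)}$ [DW]. There are at most $n(1/\eta)^{O(kt)}$ such subsets per scale.

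Make a private copy $v$ of each Steiner point of each tree, and set $h(v)=\eta r$. Set $h=0$ on $P$. On $P$ together with the copies, define
$$d'(u,v)=d(u,v)+h(u)+h(v)\qquad(u\ne v).$$
This is a metric, and its solutions project to $X$ without increasing their weight.

If $\operatorname{diam}Q_j\in(r/2,r]$, join each point of $Q_j$ to its net point and use the stored tree for these net points. In $d'$ this costs at most
$$\operatorname{st}(Q_j)+6t\eta r\le(1+12\varepsilon)\operatorname{st}(Q_j).$$
Applying this to every component of an optimal forest shows that the optimum for $d'$ is at most $(1+O(\varepsilon))\mathrm{OPT}$.

It remains to bound the doubling dimension of $d'$. A copy created for $U$ at scale $r$ is within $3tr$ of every point of $U$. Consider a $d'$-ball of radius $\rho$.

* Its terminals, and its copies with $3tr\le\rho/8$, are within $\rho/8$ of $P$. They are covered by $2^{O(k)}$ balls of radius $\rho/2$.
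* A copy with $\eta r>\rho$ lies in the ball only if it is the centre.
* There remain $O(\log(t/\eta))$ scales. At each, the relevant sets $U$ lie within $O(tr)$ of the centre, so they contribute at most $(t/\eta)^{O(kt)}$ copies.

The doubling dimension is therefore $O(kt\log(t/\eta))$, and Theorem 1 applies. ∎

### Theorem 3

An $\Omega(N\log N)$ bound on real-RAM comparisons for approximate spanning trees appears in [HHSY]. The following argument counts distance queries, so it also applies to our model.

Let $N=2^m$, and let all points form one group. Give each point an independent uniformly random infinite binary string. Put $d(u,v)=(2/3)^j$, where $j$ is the length of the common prefix. Fixing two more bits more than halves the bound on distances, so this ultrametric has doubling dimension at most two. Connecting the points along the prefix tree gives
$$\mathrm{OPT}\le\sum_{j<m}(4/3)^j+N(2/3)^m\le4N(2/3)^m.$$

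Answer a query by exposing both strings up to their first difference. Each position not yet exposed in both strings ends the comparison with probability $1/2$. So a query exposes at most four new bits in expectation.

Suppose there are at most $Nm/160$ queries. By Markov's inequality, with probability at least $9/10$, at least $N/2$ points have fewer than $m/2$ exposed bits.

Condition on the exposed bits and the algorithm's coins, and root a spanning tree of the output. Each such nonroot point shares a prefix of length at least $m/2+6$ with its parent with probability at most $1/32$. So with probability at least $15/16$, at least half of them do not. The output then weighs $\Omega(N(2/3)^{m/2})\ge N^{\Omega(1)}\mathrm{OPT}$. The algorithm thus fails with probability greater than $1/2$. ∎
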